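\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\calclayout

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dBM}{d_{\rm BM}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{\mathsf{conv}}
\DeclareMathOperator{\cost}{\mathsf{cost}}
\DeclareMathOperator{\vol}{\mathsf{vol}}
\DeclareMathOperator{\tr}{\mathsf{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\restatename}{}
\newtheorem*{innerrestate}{\restatename}
\newenvironment{restate}[1]
  {\renewcommand{\restatename}{#1}\begin{innerrestate}[restatement]}
  {\end{innerrestate}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
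\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp and global stability of the Minkowski measure of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Minkowski measure of symmetry $m^*(K)$ of a convex body $K\subset\R^n$ is at most $n$, with equality only for the simplex $\Delta$. We ask how large the Banach--Mazur distance $\dBM(K,\Delta)$ can be when $m^*(K)\ge n-\eps$, and prove the following:

(1) If $\eps\le\frac23$ then $\dBM(K,\Delta)\le\frac{2+\eps}{2-\eps}$. For each such $\eps$, this is the best bound that does not depend on the dimension.

(2) For every $\eps\ge0$, it holds that $\dBM(K,\Delta)\le1+\frac{17}{6}\eps$. Earlier dimension-free bounds needed $\eps<1$ and tended to infinity as $\eps\to1$.

(3) For every integer $\eps$, the distance can come arbitrarily close to $1+2\eps$. So (2) is optimal up to the value of the constant.
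\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Minkowski measure}
A convex body in $\R^n$ is a compact convex set with non-empty interior. The Minkowski measure records how much a body must be inflated in order to contain its own reflection.

\begin{defn}
The \emph{Minkowski measure} $m^*(K)$ of a convex body $K\subset\R^n$ is the least $m\ge1$ for which some point $o$ satisfies
\[
-(K-o)\subseteq m(K-o).
\]
\end{defn}

Its values lie in $[1,n]$. The value $1$ characterizes centrally symmetric bodies, and the value $n$ characterizes simplices; see \cite{Gru,Toth} for background. To quantify the second characterization we need a distance.

\begin{defn}
The \emph{Banach--Mazur distance} $\dBM(K,L)$ between convex bodies $K,L\subset\R^n$ is the infimum of the $\lambda\ge1$ for which $L'\subseteq K\subseteq x+\lambda L'$ holds for some affine image $L'$ of $L$ and some $x\in\R^n$.
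\end{defn}

This distance is symmetric and satisfies the multiplicative triangle inequality. Throughout, $\Delta$ is a simplex of the same dimension as $K$.

\subsection{Stability}
The subject of this paper is the following function.

\begin{defn}
For $\eps\ge0$, the \emph{stability function} is
\[
\D(\eps):=\sup\bigl\{\dBM(K,\Delta):\ n\ge1,\ K\subset\R^n\text{ a convex body},\ m^*(K)\ge n-\eps\bigr\}.
\]
\end{defn}

In words, $\D(\eps)$ is the best stability estimate that holds in all dimensions at once. The estimates of B\"or\"oczky \cite{Bor}, Guo \cite{Guo} and Schneider \cite{Sch} depend on $n$, so they do not show that $\D(\eps)$ is finite. Bakaev and Yehudayoff removed this dependence with their simplex-based measure of symmetry.

\begin{theorem}[\cite{BY}]\label{thm:BY}
If $0\le\eps<1$ then $\D(\eps)\le\frac1{1-\eps}$.
\end{theorem}

The strongest earlier result that we know of is due to Brandenberg, Gonz\'alez Merino and Grundbacher.

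\begin{theorem}[Theorem 1.1 in \cite{BGG}]\label{thm:BGG}
If $0<\eps<1$ then
\[
1+\eps\le\D(\eps)\le1+\eps+\frac{\eps^2}{2(1-\eps)}.
\]
\end{theorem}

The two sides differ already in the quadratic term, and the upper bound blows up at $\eps=1$. For $\eps\ge1$ there is the universal estimate $\dBM(K,\Delta)\le n+2$, which comes from an inscribed simplex of maximal volume \cite{LZ,Las}, but it grows with the dimension.

The proof of Theorem~\ref{thm:BY} uses a circumscribed simplex that witnesses the value of $m^*(K)$. The proof of Theorem~\ref{thm:BGG} uses an inscribed one, spanned by contact points. Both analyses are tight for the simplices that they use \cite{BY,BGG}. We also start from contact points, but we allow some of them to be exchanged for other points of $K$.

\subsection{Results}

\subsubsection*{The optimal bound (Section~\ref{sec:optimal})}
The first result determines the stability function on an interval.

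\begin{theorem}\label{thm:optimal}
If $K\subset\R^n$ is a convex body and $m^*(K)\ge n-\eps$ for some $0\le\eps\le\frac23$, then
\[
\dBM(K,\Delta)\le\frac{2+\eps}{2-\eps}.
\]
Moreover, $\D(\eps)=\frac{2+\eps}{2-\eps}$ for all $0\le\eps\le\frac23$.
\end{theorem}

Since $\frac{2+\eps}{2-\eps}=1+\eps+\frac{\eps^2}{2-\eps}$, the truth lies strictly between the two sides of Theorem~\ref{thm:BGG}. The proof shows that either the simplex of contact points is good enough, or it becomes so after one vertex is exchanged.

\subsubsection*{A linear bound (Section~\ref{sec:linear})}
The second result needs no assumption on $m^*(K)$.

\begin{theorem}\label{thm:linear}
For every convex body $K\subset\R^n$,
\[
\dBM(K,\Delta)\le1+\frac{17}{6}\bigl(n-m^*(K)\bigr).
\]
\end{theorem}

In particular, $\D$ is finite everywhere and has no singularity at $\eps=1$. The proof is a weighted version of the classical maximal-volume argument, in which a simplex receives a bonus for every contact point that it keeps.

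\subsubsection*{A lower bound (Section~\ref{sec:lower})}
The sharpness in Theorem~\ref{thm:optimal} is the case $k=0$ of the following.

\begin{theorem}\label{thm:lower}
For every integer $k\ge0$ and every $0\le\theta<1$,
\[
\D(k+\theta)\ge2k+\frac{2+\theta}{2-\theta}.
\]
\end{theorem}

Together, Theorems~\ref{thm:linear} and~\ref{thm:lower} give the order of growth on the whole range:
\[
2\eps+\tfrac12\le\D(\eps)\le\tfrac{17}{6}\eps+1\qquad\forall\eps\ge0.
\]

\subsubsection*{Consequences (Section~\ref{sec:consequences})}
Theorem~\ref{thm:optimal} also has implications beyond its range.

\begin{corollary}\label{cor:middle}
If $\frac23\le\eps<1$ then $\D(\eps)\le\frac{2}{3(1-\eps)}$.
\end{corollary}

The upper bound in Theorem~\ref{thm:BGG} equals $\frac{1-\eps^2/2}{1-\eps}$. Corollary~\ref{cor:middle} is stronger when $\frac23\le\eps\le\frac45$, and Theorem~\ref{thm:linear} is stronger when $\eps>\frac{11}{14}$. Hence that bound is improved for every $\eps\in(0,1)$.

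Let $\mathbb B$ be the Euclidean ball. The largest possible value of $\dBM(K,\mathbb B)$ is $n$, and it is attained only by simplices. Theorem 1.2 in \cite{BGG} is a stability version of this fact for errors below $\frac12$. We remove the restriction.

\begin{corollary}\label{cor:ball}
If $K\subset\R^n$ is a convex body and $\dBM(K,\mathbb B)\ge n-\eps$ for some $0\le\eps\le n$, then $\dBM(K,\Delta)\le1+\frac{17}{3}\eps$. If $\eps\le\frac13$ then $\dBM(K,\Delta)\le\frac{1+\eps}{1-\eps}$.
\end{corollary}

\subsubsection*{What remains open}
We do not determine $\D(\eps)$ for $\eps>\frac23$. We conjecture that the formula $\frac{2+\eps}{2-\eps}$ stays valid up to $\eps=1$, and that $\frac{17}{6}$ can be replaced by $2$ in Theorem~\ref{thm:linear}. By Theorem~\ref{thm:lower}, both statements would be sharp. We have not been able to prove either of them.

\section{Basic properties}\label{sec:basic}

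This section expresses the distance and the measure in terms of affine functions. Indices range over $[n+1]=\{1,\dots,n+1\}$ unless stated otherwise. We write $r^+=\max\{r,0\}$ and $r^-=\max\{-r,0\}$.

\subsection{A formula for the distance}
Let $S=\conv\{v_1,\dots,v_{n+1}\}\subset\R^n$ be a nondegenerate simplex. Its barycentric coordinates are the affine functions $\beta_1,\dots,\beta_{n+1}$ with $\beta_j(v_j)=1$ and $\beta_j(v_k)=0$ for $k\ne j$. They sum to $1$, and every affine function $f$ satisfies
\begin{equation}\label{eq:expand}
f=\sum_k f(v_k)\beta_k.
\end{equation}
Replacing the vertex $v_k$ by a point $y$ multiplies the volume of $S$ by $|\beta_k(y)|$.

\begin{defn}
The \emph{cost} of a nondegenerate simplex $S$ contained in a convex body $K$ is
\[
\cost_K(S):=\sum_j\max_{x\in K}\bigl(-\beta_j(x)\bigr).
\]
\end{defn}

Each of the $n+1$ terms is nonnegative, because $S\subseteq K$. The next lemma is standard.

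\begin{lemma}\label{lem:cost}
The smallest positive homothet of $S$ that contains $K$ has ratio $1+\cost_K(S)$. Consequently,
\[
\dBM(K,\Delta)=1+\inf_{S\subseteq K}\cost_K(S).
\]
\end{lemma}

\begin{proof}
The positive homothets of $S$ are the sets $\{x:\beta_j(x)\ge-a_j\ \forall j\}$ with $1+\sum_ja_j>0$, and the ratio of such a set is $1+\sum_ja_j$. It contains $K$ iff $a_j\ge\max_K(-\beta_j)$ for all $j$.
\end{proof}

\subsection{A formula for the Minkowski measure}

\begin{defn}
A \emph{partition} on a convex body $K\subset\R^n$ is a tuple $f_1,\dots,f_{n+1}$ of affine functions that are nonnegative on $K$ and sum to $1$. Its \emph{defect} is
\[
\sum_j\Bigl(1-\max_Kf_j\Bigr).
\]
\end{defn}

The following lemma restates the description of $m^*$ by simplices from \cite{BY}. In the language of general probabilistic theories, the formula is due to Matsumoto and Kimura \cite{MK}.

\begin{lemma}\label{lem:partition}
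The minimum defect of a partition on $K$ is $n-m^*(K)$.
\end{lemma}

\begin{proof}
Let $m=m^*(K)$, and choose $o$ with $-(K-o)\subseteq m(K-o)$. Consider any partition. For $x\in K$, the point $o-\frac1m(x-o)$ is in $K$, so $f_j$ is nonnegative there. This means that $f_j(x)\le(1+m)f_j(o)$. Summing over $j$ gives $\sum_j\max_Kf_j\le1+m$, so the defect is at least $n-m$.

For the other direction, let $h_K$ be the support function of $K$. By \cite[Section 3]{BY}, there are vectors $u_1,\dots,u_{n+1}$, not all zero, such that
\[
\sum_ju_j=0\qquad\text{and}\qquad\sum_jh_K(-u_j)=m\sum_jh_K(u_j).
\]
The number $H=\sum_jh_K(u_j)$ is positive because $K$ has an interior point. The functions $f_j(x)=(h_K(u_j)-\ip{u_j}{x})/H$ form a partition, and
\[
\sum_j\max_Kf_j=\frac1H\sum_j\bigl(h_K(u_j)+h_K(-u_j)\bigr)=1+m.\qedhere
\]
\end{proof}

The following notation is used in all of the upper bounds. Fix a partition of minimum defect, and let $x_j\in K$ be a point where $f_j$ is maximal. We call $x_1,\dots,x_{n+1}$ the \emph{contact points}. Put
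\[
q_j:=f_j(x_j)\qquad\text{and}\qquad t_j:=1-q_j,
\]
and order the indices so that $t_1\ge t_2\ge\dots\ge t_{n+1}$. Then
\begin{equation}\label{eq:leak}
\sum_{j\ne k}f_j(x_k)=t_k\quad\forall k,\qquad\text{and}\qquad\sum_kt_k=n-m^*(K).
\end{equation}

\begin{lemma}\label{lem:invertible}
If $m^*(K)>n-1$ then the matrix $(f_j(x_k))_{j,k}$ is invertible. In particular, the contact points are affinely independent, and $f_1,\dots,f_{n+1}$ are the barycentric coordinates of a simplex that contains $K$.
\end{lemma}

\begin{proof}
For $j\ne k$ we have $t_j+t_k<1$, so $q_j>t_k$. Divide row $j$ by $q_j$. The new matrix has ones on the diagonal. By \eqref{eq:leak}, the off-diagonal entries in each of its columns are nonnegative and sum to less than $1$. So it is invertible.
\end{proof}

\section{The optimal bound}\label{sec:optimal}

The upper bound in Theorem~\ref{thm:optimal} has two parts. The first (Lemma~\ref{lem:exchange}) bounds the distance in terms of a matrix of weights. The second (Lemma~\ref{lem:weights}) estimates the weights that come from the contact points.

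\begin{defn}
A \emph{weight matrix} is an $(n+1)\times(n+1)$ matrix $(w_{jk})$ with nonnegative entries and zero diagonal. Its two parameters are
\[
W:=\sum_{j,k}w_{jk}\qquad\text{and}\qquad
\pi:=\max_{i,k,J}\Bigl(\sum_{j\in J}w_{ji}\Bigr)\Bigl(\sum_{j\in J}w_{jk}\Bigr),
\]
where the maximum is over all $i\ne k$ and all $J\subseteq[n+1]\setminus\{i,k\}$.
\end{defn}

The two factors in $\pi$ sum to at most $W$, so $\pi\le\frac14$ when $W\le1$.

\subsection{Exchanging one vertex}

\begin{lemma}\label{lem:exchange}
Let $S\subseteq K$ be a nondegenerate simplex with barycentric coordinates $\beta_j$. Let $(w_{jk})$ be a weight matrix with $W\le1$, and assume that
\begin{equation}\label{eq:rows}
\beta_j+\sum_kw_{jk}\beta_k\ge0\quad\text{on }K,\qquad\forall j.
\end{equation}
Then,
\[
\dBM(K,\Delta)\le1+\frac{W}{1-\pi}.
\]
\end{lemma}

\begin{proof}
Let $B=\max_j\max_K\beta_j\ge1$, and choose $i$ and $y\in K$ with $\beta_i(y)=B$. Write $R_j=\sum_kw_{jk}$. By \eqref{eq:rows}, we have $-\beta_j\le BR_j$ on $K$, and so
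\begin{equation}\label{eq:S}
\cost_K(S)\le BW.
\end{equation}

Let $S'$ be obtained from $S$ by replacing the $i$-th vertex by $y$. For $j\ne i$, set
\[
y_j:=\beta_j(y)\qquad\text{and}\qquad p_j:=y_j+Bw_{ji},
\]
and note that $\sum_{j\ne i}y_j=1-B$. Finally, set
\[
\omega:=\sum_{j\ne i}p_j^-\qquad\text{and}\qquad\gamma:=B-1-\omega.
\]
We show that $\gamma$ controls both the gain from the exchange and the size of $B$.

First, consider the cost of $S'$. Its barycentric coordinates are $\beta'_i=\beta_i/B$ and $\beta'_j=\beta_j-y_j\beta'_i$ for $j\ne i$. On $K$ we have $-R_i\le\beta'_i\le1$. Therefore, for every real $p$,
\[
p\beta'_i\le\max\{p,-R_ip\}=p+(1+R_i)p^-.
\]
Fix $j\ne i$. By \eqref{eq:rows}, the following holds on $K$:
\begin{align*}
-\beta'_j&\le w_{ji}\beta_i+\sum_{k\ne i}w_{jk}\beta_k+y_j\beta'_i\\
&\le B(R_j-w_{ji})+p_j\beta'_i\\
&\le BR_j+y_j+(1+R_i)p_j^-.
\end{align*}
Sum over $j\ne i$, and add the bound $-\beta'_i\le R_i$. We get
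\begin{equation}\label{eq:Sprime}
\cost_K(S')\le R_i+B(W-R_i)+(1-B)+(1+R_i)\omega=BW-(1+R_i)\gamma.
\end{equation}

Second, consider the size of $B$. Split the indices other than $i$ into $J=\{j:y_j<0\}$ and $J'=\{j:y_j\ge0\}$. Put
\[
V:=\sum_{j\in J}w_{ji}\qquad\text{and}\qquad U:=\max_{k\in J'}\sum_{j\in J}w_{jk},
\]
with $U=0$ if $J'$ is empty. Then $U,V\le1$ and $UV\le\pi$. For $j\in J'$ we have $p_j^-=0$. For $j\in J$, evaluating \eqref{eq:rows} at $y$ gives $p_j+\sum_{k\ne i}w_{jk}y_k\ge0$, and hence $p_j^-\le\sum_{k\in J'}w_{jk}y_k$. It follows that
\[
\omega\le U\sum_{k\in J'}y_k.
\]
In addition,
\[
\sum_{k\in J'}y_k=1-B-\sum_{j\in J}y_j=1-B+BV-\sum_{j\in J}p_j\le BV-\gamma.
\]
Thus $B-1-\gamma\le U(BV-\gamma)$, which rearranges to $B(1-UV)\le1+(1-U)\gamma$. Since $0\le1-U\le1-UV$, we conclude that
\[
B\le\frac1{1-\pi}+\gamma^+.
\]

If $\gamma\le0$, then \eqref{eq:S} gives $\cost_K(S)\le\frac W{1-\pi}$. If $\gamma>0$, then \eqref{eq:Sprime} and $W\le1$ give
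\[
\cost_K(S')\le BW-\gamma\le\frac W{1-\pi}+\gamma(W-1)\le\frac W{1-\pi}.
\]
In both cases, Lemma~\ref{lem:cost} finishes the proof.
\end{proof}

\subsection{The weights of the contact points}

\begin{lemma}\label{lem:weights}
Assume that $n\ge2$ and $\eps:=n-m^*(K)\le\frac23$. The weight matrix given by $w_{jk}=f_j(x_k)/q_j$ for $j\ne k$ satisfies
\[
W+\pi\le\frac{2\eps}{2-\eps}.
\]
\end{lemma}

\begin{proof}
Recall that $q_1\le q_2\le\dots\le q_{n+1}$. By \eqref{eq:leak}, if $J$ is non-empty and $k\notin J$ then
\begin{equation}\label{eq:column}
\sum_{j\in J}w_{jk}\le\frac{t_k}{q_{\min J}}.
\end{equation}
Set $\tau=\sum_{j\ge3}t_j$ and $s=t_2+\tau=\eps-t_1$. Applying \eqref{eq:column} to each column gives
\[
W\le W_0:=\frac{t_1}{q_2}+\frac s{q_1}.
\]
Define
\[
\sigma:=\frac{t_1}{1-s}-\frac{t_1}{q_2}=\frac{t_1\tau}{q_2(1-s)}.
\]
The inequality $\frac1a+\frac1b\ge\frac4{a+b}$ for $a,b>0$ shows that
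\[
W_0+\sigma=\frac{t_1}{1-s}+\frac s{1-t_1}
=2-(1-\eps)\Bigl(\frac1{1-s}+\frac1{1-t_1}\Bigr)
\le2-\frac{4(1-\eps)}{2-\eps}=\frac{2\eps}{2-\eps}.
\]
So it is enough to prove that $\pi\le\sigma+(W_0-W)$. Let $i,k,J$ attain the maximum in the definition of $\pi$. We may assume that $J$ is non-empty. There are three cases.

\smallskip
\emph{Case 1: $1\in J$.} Here $i,k\ge2$, so \eqref{eq:column} gives $\pi\le t_2\tau/q_1^2$. To obtain $\pi\le\sigma$, it suffices to check that
\begin{equation}\label{eq:cubic}
t_2(1-t_2)(1-s)\le t_1(1-t_1)^2.
\end{equation}
We use that $t(1-t)$ increases on $[0,\frac12]$. If $t_1\le s$, then $t_2\le t_1\le\frac13$ and $1-s\le1-t_1$, and \eqref{eq:cubic} follows. If $s\le t_1$, then $t_2\le s\le\frac13$, so the left-hand side of \eqref{eq:cubic} is at most $s(1-s)^2$. In this case,
\[
t_1(1-t_1)^2-s(1-s)^2=(t_1-s)\bigl((1-\eps)^2-t_1s\bigr)\ge0,
\]
because $t_1s\le\eps^2/4\le(1-\eps)^2$ for $\eps\le\frac23$.

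\smallskip
\emph{Case 2: $1\notin J$ and $\{i,k\}\ne\{1,2\}$.} Here $t_it_k\le t_1\tau$. By \eqref{eq:column} and $1-s\le q_2$,
\[
\pi\le\frac{t_1\tau}{q_2^2}\le\sigma.
\]

\smallskip
\emph{Case 3: $\{i,k\}=\{1,2\}$.} Here $\min J\ge3$. Let $r=\sum_{j\ge3}f_j(x_2)\le t_2$. The entries of the second column sum to at most $\frac{t_2-r}{q_1}+\frac r{q_3}$, whereas $W_0$ allots $\frac{t_2}{q_1}$ to this column. Hence,
\[
W_0-W\ge r\Bigl(\frac1{q_1}-\frac1{q_3}\Bigr)=\frac{r(t_1-t_3)}{q_1q_3}.
\]
Using $rt_3\le t_1\tau$ and $q_3\ge q_2\ge1-s$, we get
\[
\pi\le\frac{t_1}{q_3}\cdot\frac r{q_3}=\frac{r(t_1-t_3)}{q_3^2}+\frac{rt_3}{q_3^2}\le(W_0-W)+\sigma.\qedhere
\]
\end{proof}

\subsection{Stability}

\begin{restate}{Theorem~\ref{thm:optimal}}
If $K\subset\R^n$ is a convex body and $m^*(K)\ge n-\eps$ for some $0\le\eps\le\frac23$, then
\[
\dBM(K,\Delta)\le\frac{2+\eps}{2-\eps}.
\]
Moreover, $\D(\eps)=\frac{2+\eps}{2-\eps}$ for all $0\le\eps\le\frac23$.
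\end{restate}

\begin{proof}
Every convex body in $\R^1$ is a simplex, so let $n\ge2$. The bound increases with $\eps$, so we may take $\eps=n-m^*(K)$. Put $\Phi=\frac{2\eps}{2-\eps}$, and note that $\Phi\le1$.

By Lemma~\ref{lem:invertible}, the contact points span a nondegenerate simplex $S\subseteq K$. Let $(w_{jk})$ be the matrix from Lemma~\ref{lem:weights}. By \eqref{eq:expand}, the left-hand side of \eqref{eq:rows} is $f_j/q_j$, which is nonnegative on $K$. By Lemma~\ref{lem:weights},
\[
W\le\Phi-\pi\le\Phi(1-\pi)\le1.
\]
Lemma~\ref{lem:exchange} now gives $\dBM(K,\Delta)\le1+\Phi=\frac{2+\eps}{2-\eps}$. The matching lower bound on $\D(\eps)$ is Theorem~\ref{thm:lower} with $k=0$.
\end{proof}

\section{A linear bound}\label{sec:linear}

When $m^*(K)\le n-1$, the contact points may be affinely dependent, and many of them may have to be given up. We decide which ones to keep by maximizing a weighted volume. Without the weights, this is the argument behind Auerbach's lemma and behind the bound $n+2$ of \cite{LZ,Las}.

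\subsection{The bonus function}
Define $c:[0,1]\to\R$ by
\[
c(t):=\begin{cases}\dfrac{14-17t}{8(1-t)}&\text{if }t\le\frac23,\\[2mm]1&\text{if }t\ge\frac23.\end{cases}
\]
It decreases from $\frac74$ to $1$ on $[0,\frac23]$.

\begin{claim}\label{clm:c}
For every $t\in[0,1]$,
\[
\tfrac73-\tfrac43c(t)(1-t)\le\tfrac{17}6t
\qquad\text{and}\qquad
c(t)\Bigl(\tfrac43t+\bigl(\tfrac43t-\tfrac13\bigr)^+\Bigr)\le\tfrac{17}6t.
\]
\end{claim}

\begin{proof}
The first inequality says that $8c(t)(1-t)\ge14-17t$. This is an equality for $t\le\frac23$, and it reads $9t\ge6$ for $t\ge\frac23$.

In the second inequality, the left-hand side is at most $\frac73t$ for $t\le\frac14$, and at most $\frac83t$ for $t\ge\frac23$. For $\frac14\le t\le\frac23$, the inequality is equivalent to
\[
(14-17t)(8t-1)\le68t(1-t),
\]
that is, to $68t^2-61t+14\ge0$. This quadratic has discriminant $-87$.
\end{proof}

\subsection{A simplex of maximal weighted volume}

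\begin{restate}{Theorem~\ref{thm:linear}}
For every convex body $K\subset\R^n$,
\[
\dBM(K,\Delta)\le1+\frac{17}{6}\bigl(n-m^*(K)\bigr).
\]
\end{restate}

\begin{proof}
Write $c_j=c(t_j)$. A \emph{configuration} consists of points $v_1,\dots,v_{n+1}\in K$ and a set $G\subseteq[n+1]$ such that $v_j=x_j$ for all $j\in G$. Its \emph{score} is
\[
\vol\bigl(\conv\{v_1,\dots,v_{n+1}\}\bigr)\cdot\prod_{j\in G}c_j.
\]
By compactness, there is a configuration of maximal score; fix one. Its score is positive, so $S=\conv\{v_1,\dots,v_{n+1}\}$ is nondegenerate. Let $\beta_j$ be the barycentric coordinates of $S$, and let $a_j=\max_K(-\beta_j)\ge0$. Put $\kappa_j=c_j$ for $j\in G$, and $\kappa_j=1$ for $j\notin G$.

We use maximality in two ways. First, we can replace $v_k$ by any $y\in K$, and replace $G$ by $G\setminus\{k\}$. This multiplies the score by $|\beta_k(y)|/\kappa_k$. Therefore,
\begin{equation}\label{eq:move1}
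|\beta_k(y)|\le\kappa_k\qquad\forall k,\ \forall y\in K.
\end{equation}
Second, let $j\notin G$. We can replace $v_k$ by $x_j$, swap the points in positions $j$ and $k$ (if $k\ne j$), and replace $G$ by $(G\setminus\{k\})\cup\{j\}$. This multiplies the score by $c_j|\beta_k(x_j)|/\kappa_k$. Therefore,
\begin{equation}\label{eq:move2}
c_j|\beta_k(x_j)|\le\kappa_k\qquad\forall k,\ \forall j\notin G.
\end{equation}

Now define
\[
I_j:=\sum_{k\ne j}\kappa_kf_j(v_k)\quad\text{for }j\in G,
\qquad\text{and}\qquad
I_j:=\sum_k\kappa_kf_j(v_k)\quad\text{for }j\notin G.
\]
Consider the total contribution of a vertex $v_k$ to these numbers. If $k\in G$, it is $c_kt_k$, by \eqref{eq:leak}. If $k\notin G$, it is $\sum_jf_j(v_k)=1$. Hence,
\begin{equation}\label{eq:total}
\sum_jI_j=\sum_{k\in G}c_kt_k+\sum_{k\notin G}1.
\end{equation}

Let $j\in G$. By \eqref{eq:expand} and \eqref{eq:move1}, we have $0\le f_j\le q_j\beta_j+I_j$ on $K$, and so $q_ja_j\le I_j$. Also, $a_j\le c_j$ by \eqref{eq:move1}. It follows that
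\[
a_j-\tfrac43I_j\le a_j\bigl(1-\tfrac43q_j\bigr)\le c_j\bigl(\tfrac43t_j-\tfrac13\bigr)^+.
\]

Let $j\notin G$. By \eqref{eq:expand} and \eqref{eq:move2},
\[
c_jq_j=c_j\sum_kf_j(v_k)\beta_k(x_j)\le I_j.
\]
Also, $a_j\le1$ by \eqref{eq:move1}. It follows that
\[
a_j-\tfrac43I_j\le1-\tfrac43c_j(1-t_j).
\]

Sum these bounds over all $j$, and add $\frac43$ times \eqref{eq:total}. By Claim~\ref{clm:c},
\begin{align*}
\cost_K(S)&\le\sum_{j\in G}c_j\Bigl(\tfrac43t_j+\bigl(\tfrac43t_j-\tfrac13\bigr)^+\Bigr)
+\sum_{j\notin G}\Bigl(\tfrac73-\tfrac43c_j(1-t_j)\Bigr)\\
&\le\tfrac{17}6\sum_jt_j=\tfrac{17}6\bigl(n-m^*(K)\bigr).
\end{align*}
The theorem now follows from Lemma~\ref{lem:cost}.
\end{proof}

\begin{remark*}
Suppose that every $t_j$ is $0$ or $1$. Then the same proof, with $c(0)=2$, $c(1)=1$ and the multiplier $1$ in place of $\frac43$, gives the conjectured bound $1+2(n-m^*(K))$.
\end{remark*}

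\section{A lower bound}\label{sec:lower}

In this section, an $n$-dimensional body is placed inside the standard simplex $\conv\{e_1,\dots,e_{n+1}\}\subset\R^{n+1}$. The $n+1$ coordinate functions then form a partition on it, so Lemma~\ref{lem:partition} provides a lower bound on its Minkowski measure.

\subsection{A certificate for large distance}
A lower bound on $\dBM(K,\Delta)$ has to rule out all inscribed simplices. One linear map is enough for this. The argument is an instance of trace duality, a familiar tool from the study of projection constants.

\begin{lemma}\label{lem:trace}
Let $K$ be an $n$-dimensional compact convex subset of the standard simplex in $\R^{n+1}$. If $A:\R^{n+1}\to\R^{n+1}$ is linear and $A(K)\subseteq K$, then
\[
\dBM(K,\Delta)\ge1-\tr A.
\]
\end{lemma}

\begin{proof}
Let $S\subseteq K$ be an $n$-dimensional simplex. Its vertices $v_j$ form a basis of $\R^{n+1}$, and its barycentric coordinates $\beta_j$ extend to the dual basis. Since $Av_j\in K$,
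\[
-\tr A=\sum_j\bigl(-\beta_j(Av_j)\bigr)\le\cost_K(S).
\]
Now apply Lemma~\ref{lem:cost}.
\end{proof}

\subsection{The construction}

\begin{prop}\label{prop:example}
Let $0\le\theta<1$, let $m\ge2$ be an integer, and put $\eta=(m-1)^{-2}$. There are a $(2m+1)$-dimensional polytope $K$ in the standard simplex of $\R^{2m+2}$ and a linear map $A$ with $A(K)\subseteq K$, such that the coordinate partition on $K$ has defect at most $\theta$, and
\[
1-\tr A=\frac1{1+2\eta}\cdot\frac{2+\theta}{2-\theta}.
\]
\end{prop}

\begin{proof}
Denote the standard basis vectors by $e_+$, $e_-$, and $e_{+,j},e_{-,j}$ for $j\in[m]$. Let $u=\frac\theta{2-\theta}\in[0,1)$, and define
\[
x_\pm:=\frac{e_\pm+ue_\mp}{1+u}
\qquad\text{and}\qquad
y_{\pm,j}:=(1-u)e_\pm+\frac u{m-1}\sum_{l\ne j}e_{\pm,l}.
\]
Let $K$ be the convex hull of all the points $x_\pm$, $e_{\pm,j}$ and $y_{\pm,j}$. The points $x_\pm$ and $e_{\pm,j}$ are linearly independent, so $\dim K=2m+1$. They also show that the defect of the coordinate partition is at most $\frac{2u}{1+u}=\theta$.

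The averages
\[
\bar e_\pm:=\frac1m\sum_je_{\pm,j}
\qquad\text{and}\qquad
\bar y_\pm:=\frac1m\sum_jy_{\pm,j}=(1-u)e_\pm+u\bar e_\pm
\]
belong to $K$. Define a linear map $A_0$ by
\[
A_0e_{\pm,j}:=y_{\pm,j}
\qquad\text{and}\qquad
A_0e_\pm:=\frac{\bar y_\mp-u\bar y_\pm}{1-u}.
\]
Its diagonal entries are $0$ at $e_{\pm,j}$ and $-u$ at $e_\pm$. So $\tr A_0=-2u$. We have
\[
A_0x_\pm=\frac{(\bar y_\mp-u\bar y_\pm)+u(\bar y_\pm-u\bar y_\mp)}{1-u^2}=\bar y_\mp.
\]
Since $\bar y_\pm-y_{\pm,j}=\frac u{m-1}(e_{\pm,j}-\bar e_\pm)$, we also have
\begin{align*}
A_0y_{\pm,j}&=\bar y_\mp-u\bar y_\pm+\frac u{m-1}(m\bar y_\pm-y_{\pm,j})\\
&=\bar y_\mp+\frac u{m-1}(\bar y_\pm-y_{\pm,j})\\
&=\bar y_\mp+\eta u^2(e_{\pm,j}-\bar e_\pm).
\end{align*}

Thus $A_0$ maps $K$ into itself, up to an error of order $\eta$. To absorb the error, let $|x|$ denote the sum of the coordinates of $x$, and define
\[
Ax:=\frac{A_0x+\eta|x|(\bar e_++\bar e_-)}{1+2\eta}.
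\]
The points $A_0x_\pm$ and $A_0e_{\pm,j}$ are in $K$, so by convexity $Ax_\pm$ and $Ae_{\pm,j}$ are in $K$. The point
\[
Ay_{\pm,j}=\frac{\bar y_\mp+\eta u^2e_{\pm,j}+\eta(1-u^2)\bar e_\pm+\eta\bar e_\mp}{1+2\eta}
\]
is a convex combination of points of $K$ as well. Hence $A(K)\subseteq K$. Finally,
\[
1-\tr A=1-\frac{-2u+2\eta}{1+2\eta}=\frac{1+2u}{1+2\eta},
\]
and $1+2u=\frac{2+\theta}{2-\theta}$.
\end{proof}

\begin{remark*}
By Lemmas~\ref{lem:partition} and~\ref{lem:trace}, in odd dimension $n$ the bound of Theorem~\ref{thm:optimal} is attained up to a factor of $1+O(n^{-2})$.
\end{remark*}

\subsection{Joins}

\begin{restate}{Theorem~\ref{thm:lower}}
For every integer $k\ge0$ and every $0\le\theta<1$,
\[
\D(k+\theta)\ge2k+\frac{2+\theta}{2-\theta}.
\]
\end{restate}

\begin{proof}
Fix $m\ge2$ and $0\le\theta'<1$. Let $(K_0,A^{(0)})$ be given by Proposition~\ref{prop:example} with parameter $\theta$, and let $(K_l,A^{(l)})$ for $l\in[k]$ be given by it with parameter $\theta'$. Place these $k+1$ polytopes in disjoint blocks of coordinates, and let $K$ be the convex hull of their union. Then $K$ is a full-dimensional subset of the standard simplex in $\R^{n+1}$, where $n+1=(k+1)(2m+2)$.

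The coordinate partition on $K$ has defect at most $k\theta'+\theta$. By Lemma~\ref{lem:partition}, $m^*(K)\ge n-(k+\theta)$. The direct sum of the maps $A^{(l)}$ sends $K$ into itself. By Lemma~\ref{lem:trace},
\[
\D(k+\theta)\ge1-\sum_{l=0}^k\tr A^{(l)}
=\frac1{1+2\eta}\Bigl(k\,\frac{2+\theta'}{2-\theta'}+\frac{2+\theta}{2-\theta}\Bigr)-k.
\]
Let $m\to\infty$ and $\theta'\to1$.
\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{The range between $\frac23$ and $1$}

\begin{restate}{Corollary~\ref{cor:middle}}
If $\frac23\le\eps<1$ then $\D(\eps)\le\frac{2}{3(1-\eps)}$.
\end{restate}

\begin{proof}
Let $m^*(K)\ge n-\eps$. If $m^*(K)\ge n-\frac23$, then $\dBM(K,\Delta)\le2$ by Theorem~\ref{thm:optimal}, which suffices. So by monotonicity we may assume that $\eps=n-m^*(K)\in(\frac23,1)$. By Lemma~\ref{lem:invertible}, there are nondegenerate simplices $S\subseteq K\subseteq T$, where $S$ is spanned by the contact points and $T$ has barycentric coordinates $f_1,\dots,f_{n+1}$.

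We first show that $T$ lies in a translate of $\frac1{1-\eps}K$. This inclusion is the one behind Theorem~\ref{thm:BY}, and it has the following direct proof. Let $\beta_j$ be the barycentric coordinates of $S$, and put
\[
a_j=\max_T(-\beta_j),\qquad b_j=\max_T\beta_j,\qquad\alpha=\sum_ja_j=\cost_T(S).
\]
The $\beta_j$ sum to $1$, so $a_j+b_j\le1+\alpha$. The function $f_j$ is nonnegative on $T$, so \eqref{eq:expand} gives $(1-t_j)a_j\le\sum_{k\ne j}f_j(x_k)b_k$. Summing over $j$ and using \eqref{eq:leak},
\[
\alpha\le\sum_kt_k(a_k+b_k)\le\eps(1+\alpha).
\]
That is, $1+\alpha\le\frac1{1-\eps}$, and the inclusion follows from Lemma~\ref{lem:cost}.

Now choose $\delta\in(0,1)$ with $(1-\delta)\eps=\frac23$, and let $L=(1-\delta)K+\delta T$. The functions $f_j$ form a partition on $L$ with defect $\frac23$. By Lemma~\ref{lem:partition} and Theorem~\ref{thm:optimal}, $\dBM(L,\Delta)\le2$. The body $L$ contains $K$, and it lies in a translate of $\lambda K$ for
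\[
\lambda=1-\delta+\frac\delta{1-\eps}=\frac1{3(1-\eps)}.
\]
By the triangle inequality, $\dBM(K,\Delta)\le2\lambda$.
\end{proof}

\subsection{Bodies that are far from the ball}
We use the inequality
\[
\dBM(K,\mathbb B)\le\sqrt{n\,m^*(K)},
\]
which holds for every convex body $K\subset\R^n$ by Theorem 1.3 in \cite{BGG}. The deduction below is the same as in that paper, with our stability estimates as the input.

\begin{restate}{Corollary~\ref{cor:ball}}
If $K\subset\R^n$ is a convex body and $\dBM(K,\mathbb B)\ge n-\eps$ for some $0\le\eps\le n$, then $\dBM(K,\Delta)\le1+\frac{17}{3}\eps$. If $\eps\le\frac13$ then $\dBM(K,\Delta)\le\frac{1+\eps}{1-\eps}$.
\end{restate}

\begin{proof}
The inequality above gives $m^*(K)\ge(n-\eps)^2/n\ge n-2\eps$. Apply Theorems~\ref{thm:linear} and~\ref{thm:optimal}.
\end{proof}

\end{document}
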